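\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Stationary and quasi-stationary measures]{Stationary and quasi-stationary measures for superprocesses with L\'evy motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a critical or subcritical superprocess on $\R^d$ or $\Z^d$ whose spatial motion is an arbitrary non-degenerate L\'evy process. For a class of branching mechanisms that contains the quadratic and the stable ones, we determine all entrance laws of $X$ from time $-\infty$, and hence all its stationary distributions and quasi-stationary measures. We assume no moments or symmetry of the motion, and no moments or translation invariance of the laws being classified. For critical branching and a centred or symmetric motion, an explicit integral test gives a dichotomy: either every stationary distribution is a mixture of the classical equilibria, or the empty state is the only one.
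\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A quasi-stationary distribution (QSD) of a population process is a law on the non-empty states that is preserved by the evolution conditioned on survival. All QSDs are known for subcritical Galton--Watson processes \cite{Ma} and continuous-state branching processes \cite{La}. Liu, Ren, Song and Sun \cite{LRSS1} extended this classification to superprocesses. If $(V_t)$ is the cumulant semigroup, a law $K$ is quasi-stationary with mass decay rate $r$ exactly when the functional $L(f)=\int(1-e^{-\mu(f)})K(d\mu)$ solves
\begin{equation}\label{eq:eig}
L(V_tf)=e^{rt}L(f),\qquad t\ge0.
\end{equation}
Under a uniform Perron--Frobenius assumption on the mean semigroup, they showed that the solutions are powers of the functional of the Yaglom limit.

As noted in \cite{LRSS2}, this assumption excludes super-Brownian motion on $\R^d$. In fact it excludes every non-degenerate L\'evy motion on $\R^d$ or $\Z^d$. For these motions the mass spreads out, and \eqref{eq:eig} has to be solved among $\sigma$-finite measures $K$ on locally finite configurations. The case $r=0$ then contains a much older problem: to find all stationary distributions of a spatially homogeneous branching system.

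Equilibria with locally finite mean are classical. A critical system started from Lebesgue measure either dies out locally or converges to an equilibrium with the same mean. See Dawson \cite{Da}, Kallenberg \cite{Ka77}, Gorostiza and Wakolbinger \cite{GW}, and the monograph \cite{LMW}. Dynkin \cite{Dy89} described entrance laws and equilibria of superprocesses under moment assumptions. These results do not decide whether there are other equilibria, in which the tendency to die out is balanced by an infinite mean density.

For Brownian motion and finite variance branching, Bramson, Cox and Greven showed that there are none, in \cite{BCG93} for $d\le2$ and in \cite{BCG97} for $d\ge3$. Their proofs rest on estimates for the equation $\partial_tu=\frac12\Delta u-bu^2$. Rapenne \cite{Ra} treated branching random walks with stable or finite range steps above the critical dimension. Equilibria of infinite mean do occur in nearby models, for instance in supercritical branching Brownian motion with critical drift \cite{CGS,CCSZ}. We know of no earlier classification for a general motion, or for infinite variance branching at or below the critical dimension.

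In this paper we solve \eqref{eq:eig} for every $r$ and every non-degenerate L\'evy motion. More generally, we find all the ways in which the superprocess can have been running since time $-\infty$.

\subsection{Main results}
Let $E$ be $\R^d$ or $\Z^d$, with Lebesgue or counting measure $dx$. For a Borel function $g\ge0$, write $|g|=\int g\,dx$, $\|g\|=\sup g$ and $\tau_yg=g(\cdot+y)$. Let $C_c^+$ be the set of non-negative continuous functions with compact support. Let $\M$ be the space of locally finite measures on $E$ with the vague topology, and $\M^o=\M\setminus\{\mathbf 0\}$.

The \emph{spatial motion} $\xi$ is a L\'evy process on $E$. We denote the law of $\xi_t-\xi_0$ by $p_t$ and put $P_tg=\int\tau_yg\,p_t(dy)$. The \emph{branching mechanism} is
\[
\psi(z)=-\beta z+\psi_0(z),\qquad \psi_0(z)=\sigma^2z^2+\int_0^\infty(e^{-zu}-1+zu)\pi(du),
\]
where $\beta\le0$ and $\int(u\wedge u^2)\pi(du)<\infty$. For bounded $g\ge0$, let $V_tg$ be the locally bounded non-negative solution of $V_tg+\int_0^tP_{t-s}\psi(V_sg)ds=P_tg$. We extend $V_t$ to $[0,\infty]$-valued $g$ by monotone limits. The $(\xi,\psi)$-superprocess $X$ satisfies $\mathbb P_\mu[e^{-X_t(g)}]=e^{-\mu(V_tg)}$; see \cite{Li}. We assume throughout that
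\begin{itemize}
\item[(H1)] the closed subgroup generated by $\supp p_1-\supp p_1$ is $E$;
\item[(H2)] $\int_1^\infty dz/\psi(z)<\infty$;
\item[(H3)] $\liminf_{z\downarrow0}z\psi_0'(z)/\psi_0(z)>1$.
\end{itemize}
(H1) is the non-degeneracy of the motion, and (H2) is Grey's condition for extinction in finite time. (H3) holds if the branching has finite variance, and more generally if $\psi_0$ is regularly varying at $0$ with index in $(1,2]$. It implies that $\pi$ has a moment of some order greater than one at infinity, which is not required in \cite{LRSS1}. We do not know how far (H3) can be weakened, and we do not treat $\beta>0$.

An \emph{entrance law} is a family $(K_t)_{t\in\R}$ of measures on $\M^o$ whose functionals $L_t(f)=\int(1-e^{-\mu(f)})K_t(d\mu)$ satisfy
\begin{equation}\label{eq:ent}
L_t(V_sf)=L_{t+s}(f)<\infty,\qquad t\in\R,\ s\ge0,\ f\in C_c^+.
\end{equation}
A measure $K$ is \emph{$r$-invariant} if $(e^{rt}K)_{t\in\R}$ is an entrance law. A QSD with mass decay rate $r<0$ is thus an $r$-invariant probability measure. A probability measure $\bP$ on $\M$ is a \emph{stationary distribution} if $\int e^{-\mu(V_tf)}\bP(d\mu)$ does not depend on $t$ for any $f\in C_c^+$. Equivalently, its restriction to $\M^o$ is $0$-invariant.

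We now introduce the building blocks. For $\theta\in\R^d$ put
\[
\kappa(\theta)=\log\int e^{\theta\cdot y}p_1(dy),\qquad \rho(\theta)=\kappa(\theta)+\beta,\qquad m_\theta(dx)=e^{-\theta\cdot x}dx,
\]
and let $\Theta=\{\theta:\kappa(\theta)<\infty\}$. For $\theta\in\Theta$, the decreasing limit
\begin{equation}\label{eq:Uth}
U^\theta(f)=\lim_{t\to\infty}e^{-\rho(\theta)t}m_\theta(V_tf),\qquad f\in C_c^+,
\end{equation}
is the functional of a $\rho(\theta)$-invariant measure $K^\theta$ (Proposition \ref{prop:U}). To say when $K^\theta$ is non-zero, define
\[
\Psi(\zeta)=-\log\Big|\int e^{i\zeta\cdot y}p_1(dy)\Big|,\qquad q(t)=\int_{[-\pi,\pi]^d}e^{-t\Psi(\zeta)}d\zeta,
\]
and consider the condition
\begin{equation}\label{eq:test}
\int_1^\infty\frac{\psi_0(q(t))}{q(t)}\,dt<\infty.
\end{equation}
Put $\Theta^*=\Theta\setminus\{0\}$ if $\beta=0$ and \eqref{eq:test} fails, and $\Theta^*=\Theta$ in all other cases. We will see that $K^\theta\neq0$ exactly when $\theta\in\Theta^*$.

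Let $\A$ be the set of measures $\Lambda$ on $\Theta^*$ such that
\[
U_t^\Lambda(f):=\int e^{\rho(\theta)t}U^\theta(f)\Lambda(d\theta)<\infty,\qquad t\in\R,\ f\in C_c^+.
\]
We equip $\A$ with the $\sigma$-field generated by the maps $\Lambda\mapsto U_t^\Lambda(f)$, and write $\A^o=\A\setminus\{0\}$.

\begin{thm}\label{thm:ent}
A family $(K_t)_{t\in\R}$ is an entrance law if and only if there are $\Lambda_0\in\A$ and a measure $\Gamma$ on $\A^o$ such that
\begin{equation}\label{eq:rep}
L_t(f)=U_t^{\Lambda_0}(f)+\int_{\A^o}\big(1-e^{-U_t^\Lambda(f)}\big)\Gamma(d\Lambda)<\infty,\qquad t\in\R,\ f\in C_c^+.
\end{equation}
The pair $(\Lambda_0,\Gamma)$ is unique.
\end{thm}

Let $\A_0$ consist of those $\Lambda\in\A$ that are carried by $\{\rho=0\}$. For $\Lambda\in\A_0$, let $\bP^\Lambda$ be the infinitely divisible law on $\M$ with Laplace functional $\exp(-U_0^\Lambda)$. When $\beta=0$ and \eqref{eq:test} holds, $\bP^{a\delta_0}$ is the classical equilibrium reached from the initial state $a\,dx$.

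\begin{thm}\label{thm:stat}
The stationary distributions of $X$ are exactly the mixtures $\int\bP^\Lambda\,\Gamma(d\Lambda)$, where $\Gamma$ is a probability measure on $\A_0$, and $\Gamma$ is unique.

In particular, suppose that $\beta=0$ and that $\kappa(\theta)\neq0$ for all $\theta\ne0$, as is the case when $\xi$ is centred or symmetric.
\begin{enumerate}
\item If \eqref{eq:test} holds, the stationary distributions are the mixtures of $\bP^{a\delta_0}$, $a\ge0$.
\item If \eqref{eq:test} fails, the point mass at $\mathbf 0$ is the only stationary distribution.
\end{enumerate}
\end{thm}

Define a flow on $\A$ by $(T_t\Lambda)(d\theta)=e^{\rho(\theta)t}\Lambda(d\theta)$.

\begin{thm}\label{thm:qsd}
Let $r\in\R$. The $r$-invariant measures are the measures $K_0$ given by \eqref{eq:rep} for which $\Lambda_0$ is carried by $\{\rho=r\}$ and $\Gamma\circ T_t^{-1}=e^{rt}\Gamma$ for all $t$. If $r\ne0$, every non-zero $r$-invariant measure has infinite total mass. In particular, $X$ has no QSD with a negative mass decay rate.
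\end{thm}

Theorem \ref{thm:stat} also covers the standard particle systems. Let particles move independently as $\xi$, and branch at rate $b>0$ with offspring generating function $\varphi$.

\begin{cor}\label{cor:part}
Suppose that $b(\varphi(1-z)-1+z)=\psi(z)$ on $[0,1]$, where $\psi$ is as above. This includes critical binary branching and $\varphi(s)=s+(1-s)^{1+\gamma}/(1+\gamma)$, $0<\gamma<1$. Then the stationary distributions of the particle system on locally finite configurations are exactly the laws of the Cox processes directed by stationary distributions of $X$.
\end{cor}

\subsection{Examples}

\emph{Stable motion.} Let $\xi$ be the isotropic $\alpha$-stable process on $\R^d$, $0<\alpha\le2$, so that $q(t)\asymp t^{-d/\alpha}$ for $t\ge 1$. If $\psi(z)=z^{1+\gamma}$ with $0<\gamma\le1$, a non-trivial stationary distribution exists if and only if $d>\alpha/\gamma$. The case $\alpha=2$, $\gamma=1$ is that of \cite{BCG93,BCG97}. If $d>\alpha$ and $\psi(z)\sim z^{1+\alpha/d}(\log\frac1z)^{-b}$ as $z\downarrow0$, one exists if and only if $b>1$.

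\emph{Finite variance.} If $\beta=0$ and $\int u^2\pi(du)<\infty$, then \eqref{eq:test} says that $1/\Psi$ is integrable near $0$. This is the Chung--Fuchs condition for transience of the symmetrized motion. So when the motion is centred or symmetric and its symmetrization is recurrent, there is no non-trivial equilibrium of any kind.

\emph{Subcritical branching.} Let $\beta<0$ and $\Theta=\{0\}$, as for an isotropic stable motion with $\alpha<2$. Then $\A=\{a\delta_0:a\ge0\}$, and the scaling relation in Theorem \ref{thm:qsd} forces $\Gamma$ to be a multiple of $a^{-1-r/\beta}da$. Hence a non-zero $r$-invariant measure exists if and only if $r\in[\beta,0)$, and its functional is a multiple of $(U^0)^{r/\beta}$. This is the picture found in \cite{LRSS1}, with $\sigma$-finite measures in place of QSDs. For super-Brownian motion there are many more solutions, since $\Lambda_0$ can be any finite measure on the sphere $\{\rho=r\}$.

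\emph{An extreme equilibrium with infinite mean.} Let $\psi(z)=z^2$ and let $\xi$ be planar Brownian motion with a non-zero drift. Then $\{\rho=0\}$ is a circle through the origin, and \eqref{eq:test} fails, so $U^0=0$. Since \eqref{eq:Uth} is a decreasing limit of continuous functions of $\theta$, we have $U^\theta(f)\to0$ as $\theta\to0$. If non-zero points $\theta_i$ of the circle tend to $0$ fast enough, then $\Lambda=\sum_i\delta_{\theta_i}$ belongs to $\A_0$. By Theorem \ref{thm:stat}, $\bP^\Lambda$ is an extreme stationary distribution. By Proposition \ref{prop:U}, its mean measure is $\sum_im_{\theta_i}$, which is infinite on every non-empty open set. So a classification under a first moment assumption can miss extreme equilibria, even for quadratic branching.

\subsection*{Organization of the rest of the paper}
In Section \ref{sec:main} we derive the theorems from Propositions \ref{prop:U}--\ref{prop:id}. The first three of these are proved in Section \ref{sec:struct}. There we use Dynkin's decomposition into extreme entrance laws \cite{Dy78}, and adapt the extremality argument of Choquet and Deny \cite{CD} to a non-linear semigroup. Liggett \cite{Lg} used the Choquet--Deny theorem for the analogous problem without branching, and equilibria with exponential mean were studied in \cite{Kb}.

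The last two propositions are proved in Section \ref{sec:key}, which contains the main new idea. For a translation invariant equilibrium, the motion increases the functional, by Jensen's inequality, exactly as much as the branching decreases it. We show that the total decrease is finite, and that the increase controls a sum of squared Hellinger distances of the kind that appears in Kakutani's theorem \cite{Kk}. This forces the mean to be finite. The Appendix collects the standard results that we quote and three elementary inequalities.

\section{Proofs of Theorems \ref{thm:ent}--\ref{thm:qsd}}\label{sec:main}

\subsection{Preliminaries}
The function $k(z)=\psi_0(z)/z$ is increasing and concave, with $k(0+)=0$. By (H3), there are $\gamma\in(0,1]$ and $z_0>0$ such that
\begin{equation}\label{eq:index}
\psi_0(\lambda z)\le\lambda^{1+\gamma}\psi_0(z),\qquad 0\le\lambda\le1,\ 0\le z\le z_0.
\end{equation}
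For bounded $g\ge0$ we have (see \cite[Chapter 2]{Li})
\begin{equation}\label{eq:mild}
V_tg+\int_0^te^{\beta(t-s)}P_{t-s}\psi_0(V_sg)ds=e^{\beta t}P_tg,
\end{equation}
and the Feynman--Kac formula gives
\begin{equation}\label{eq:FK}
\exp\Big(\beta t-\int_0^tk(\|V_sg\|)ds\Big)P_tg\le V_tg\le e^{\beta t}P_tg.
\end{equation}
By (H2), $v_t:=V_t\infty$ is a finite constant for $t>0$, and $v_t\downarrow0$ as $t\to\infty$. Since $X_t$ is infinitely divisible, there is therefore a kernel $N_t$ with
\begin{equation}\label{eq:N}
V_tg(x)=\int_{\M^o}(1-e^{-\mu(g)})N_t(x,d\mu),\qquad N_t(x,\M^o)=v_t.
\end{equation}

A \emph{cumulant} is a functional of Borel functions $g\ge0$ that is finite on $C_c^+$ and has the form
\[
U(g)=a(g)+\int_{\M^o}(1-e^{-\mu(g)})K(d\mu),\qquad a\in\M.
\]
We call $a$ its linear part and $K$ its L\'evy measure; see Lemma \ref{lem:LK}. Cumulants are increasing, concave and subadditive. So is $V_t$, which also commutes with translations. For a finite measure $\chi$ on $E$, put $\chi\star g=\int\tau_yg\,\chi(dy)$. If $\chi(E)\le1$, Jensen's inequality gives
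\begin{equation}\label{eq:jensen}
V_t(\chi\star g)\ge\chi\star V_tg,\qquad U(\chi\star g)\ge\int U(\tau_yg)\chi(dy).
\end{equation}

If $\mu(V_sf)<\infty$ for all $f\in C_c^+$, let $Q_s(\mu,\cdot)$ be the law of $X_s$ under $\mathbb P_\mu$, which is a probability measure on $\M$. For other $\mu$, put $Q_s(\mu,\cdot)=0$.

\begin{lem}\label{lem:ext}
Let $s>0$, and let $U,\tilde U$ be cumulants with $U(V_sf)=\tilde U(f)$ for $f\in C_c^+$. Let $K$ be the L\'evy measure of $U$. Then $Q_s(\mu,\M)=1$ for $K$-almost all $\mu$, the identity holds for all Borel $f\ge0$, and $\tilde U$ has no linear part.
\end{lem}

\begin{proof}
For $f\in C_c^+$ and $\varepsilon\downarrow0$, concavity gives $K(\mu(V_sf)=\infty)\le U(\varepsilon V_sf)\le\tilde U(\varepsilon f)\to0$. This proves the first claim. Hence $U\circ V_s$ is a cumulant with no linear part, whose L\'evy measure is the restriction of $aN_s+KQ_s$ to $\M^o$. The other claims follow from the uniqueness in Lemma \ref{lem:LK}.
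\end{proof}

It is enough to work at integer times. An \emph{entrance sequence} is a sequence $(K_j)_{j\in\Z}$ satisfying \eqref{eq:ent} for integers $t$ and $s$. We identify it with the sequence $(L_j)$ of its functionals. By the last proof, $K_jQ_1=K_{j+1}$ on $\M^o$. A non-zero entrance sequence is \emph{extreme} if every entrance sequence $(K_j')$ with $K'_j\le K_j$ for all $j$ is a multiple of it.

By Lemma \ref{lem:dyn}, every non-zero entrance sequence is a mixture of extreme solutions of $K_jQ_1=K_{j+1}$. Almost all of these have finite functionals and are carried by $\{\mu:Q_1(\mu,\M)=1\}$, so they are entrance sequences too.

We call an entrance sequence \emph{asymptotically linear} if
\[
D_n(j,f):=\int\big(1-e^{-\mu(V_nf)}\big)^2K_{j-n}(d\mu)\xrightarrow[n\to\infty]{}0,\qquad j\in\Z,\ f\in C_c^+.
\]
The quantity $D_n(j,f)$ is at most $L_j(f)$. It is increasing in $f$ and, by Jensen's inequality, decreasing in $n$. Hence a mixture is asymptotically linear if and only if almost all its components are. The name is explained by the next lemma.

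\begin{lem}\label{lem:lin}
Let $(L_j)$ be asymptotically linear, $f\in C_c^+$, and $\chi$ a finite measure on some parameter space. If $b_n^y(x)$ is jointly measurable in $(y,x)$ and $0\le b_n^y\le V_nf$, then
\[
L_{j-n}\Big(\int b_n^y\,\chi(dy)\Big)-\int L_{j-n}(b_n^y)\,\chi(dy)\xrightarrow[n\to\infty]{}0.
\]
In particular, if $\chi$ is a finite measure on $E$ with compact support, then
\begin{equation}\label{eq:lin}
L_{j-n}(\chi\star V_nf)\xrightarrow[n\to\infty]{}\int L_j(\tau_yf)\chi(dy).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:ineq}(1), on the set $\{b:0\le b\le CV_nf\}$ the functional $L_{j-n}$ differs from the linear functional $b\mapsto\int\mu(b)e^{-\mu(V_nf)}K_{j-n}(d\mu)$ by at most $C'D_n(j,f)$. This gives the first claim. For \eqref{eq:lin}, take $b_n^y=V_n\tau_yf$ and use a function in $C_c^+$ that dominates $\tau_yf$ for all $y\in\supp\chi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ent}}
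We need five propositions. They are proved in Sections \ref{sec:struct} and \ref{sec:key}.

\begin{prop}\label{prop:U}
Let $\theta\in\Theta$. Then \eqref{eq:Uth} defines a cumulant $U^\theta$ with no linear part, and $U^\theta(\tau_yg)=e^{\theta\cdot y}U^\theta(g)$. Its L\'evy measure $K^\theta$ is $\rho(\theta)$-invariant, and $(e^{\rho(\theta)j}K^\theta)_{j\in\Z}$ is asymptotically linear. If $\theta\in\Theta^*$, then $\int\mu\,K^\theta(d\mu)=m_\theta$. If $\theta\notin\Theta^*$, then $U^\theta=0$.
\end{prop}

\begin{prop}\label{prop:dich}
Let $(K_j)$ be an extreme entrance sequence, and let $a=\lim_{n\to\infty}K_{-n}(\M^o)$. If $a=\infty$, the sequence is asymptotically linear. If $a<\infty$, then $L_j=a(1-e^{-U_j})$ for a non-zero asymptotically linear entrance sequence $(U_j)$.
\end{prop}

\begin{prop}\label{prop:CD}
If $(L_j)$ is extreme and asymptotically linear, there is $\theta\in\Theta$ such that
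\begin{equation}\label{eq:char}
L_j(\tau_yg)=e^{\theta\cdot y+\rho(\theta)j}L_0(g),\qquad j\in\Z,\ y\in E,\ g\ge0.
\end{equation}
\end{prop}

\begin{prop}\label{prop:key}
If a non-zero asymptotically linear entrance sequence satisfies \eqref{eq:char} with $\theta\in\Theta$, then $\theta\in\Theta^*$.
\end{prop}

\begin{prop}\label{prop:id}
If an asymptotically linear entrance sequence satisfies \eqref{eq:char} with $\theta\in\Theta^*$, then $L_0=cU^\theta$ for some $c\ge0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
\emph{Sufficiency.} By Proposition \ref{prop:U}, for $\Lambda\in\A$ the functionals $U_t^\Lambda$ are cumulants with no linear part and satisfy \eqref{eq:ent}. Also $1-e^{-U_t^\Lambda}$ is the functional of an infinitely divisible law restricted to $\M^o$. So \eqref{eq:rep} defines an entrance law whenever it is finite.

\emph{Necessity.} By Propositions \ref{prop:CD}--\ref{prop:id}, an extreme asymptotically linear sequence has the form $(ce^{\rho(\theta)j}U^\theta)_j$ with $\theta\in\Theta^*$. The pair $(c,\theta)$ can be read off measurably from the numbers $L_0(\tau_yf)$. Decomposing into extreme components, we see that every asymptotically linear sequence equals $(U_j^\Lambda)_j$ for some measure $\Lambda$ on $\Theta^*$. Since $t\mapsto U_t^\Lambda(f)$ is convex, $\Lambda\in\A$.

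Now restrict an arbitrary entrance law to integer times and decompose it into extreme components. By Proposition \ref{prop:dich}, the components with $a=\infty$ add up to $(U_j^{\Lambda_0})_j$ for some $\Lambda_0\in\A$. Each remaining component has the form $a(1-e^{-U_j^\Lambda})$, where $a$ and $\Lambda\in\A^o$ depend measurably on the component. Let $\Gamma$ be the image under $\Lambda$ of the mixing measure weighted by $a$. Then \eqref{eq:rep} holds at integer times $j$. Both sides are cumulants, so it holds for all Borel $f\ge0$. Replacing $f$ by $V_{t-j}f$ gives it for all real $t$.

\emph{Uniqueness.} Each $(U_j^\Lambda)_j$ is asymptotically linear. Take finitely many $f_i\in C_c^+$ and $\lambda_i\ge0$. We have $U^\Lambda_{j-n}(\sum_i\lambda_iV_nf_i)\le\sum_i(1\vee\lambda_i)U_j^\Lambda(f_i)$. So Lemma \ref{lem:lin} and dominated convergence give
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}L_{j-n}\Big(\sum_i\lambda_iV_nf_i\Big)=\sum_i\lambda_iU_j^{\Lambda_0}(f_i)+\int\Big(1-e^{-\sum_i\lambda_iU_j^\Lambda(f_i)}\Big)\Gamma(d\Lambda).
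\end{equation}
This is a L\'evy--Khintchine formula in $(\lambda_i)$. It determines $U_j^{\Lambda_0}(f_i)$ and the image of $\Gamma$ under $\Lambda\mapsto(U_j^\Lambda(f_i))_i$. No mass of this image is hidden at the origin, because $U_j^\Lambda(f)>0$ when $\Lambda\neq0$ and $f\ne0$. The $\sigma$-fields generated by the maps $\Lambda\mapsto U^\Lambda_j(f)$ increase to the $\sigma$-field of $\A$ as $j\to-\infty$. Hence $\Gamma$ is determined.

It remains to see that $U_0^\Lambda$ determines $\Lambda$. Fix $f\ne0$ and put $M(d\theta)=U^\theta(f)\Lambda(d\theta)$. Then $U_0^\Lambda(\tau_yf)=\int e^{\theta\cdot y}M(d\theta)$ for $y\in E$. If $E=\R^d$, this determines $M$. If $E=\Z^d$, let $y$ range over the possible jumps of $\xi$, and let $a_y$ be the jump rates. We have $\kappa(\theta)\ge a_ye^{\theta\cdot y}-\sum_za_z$ and $\int e^{\kappa}dM<\infty$. So the variables $e^{\theta\cdot y}$ have exponential moments under $M$, and their mixed moments determine their joint distribution. By (H1), these variables determine $\theta$.
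\end{proof}

\subsection{Proofs of Theorems \ref{thm:stat} and \ref{thm:qsd}, and of Corollary \ref{cor:part}}

\begin{proof}[Proof of Theorem \ref{thm:qsd}]
If $(L_s)_s$ corresponds to $(\Lambda_0,\Gamma)$, then $(L_{s+t})_s$ corresponds to $(T_t\Lambda_0,\Gamma\circ T_t^{-1})$. The first claim therefore follows from the uniqueness in Theorem \ref{thm:ent}.

Next we show that $K^\theta$ is infinite for $\theta\in\Theta^*$. Suppose it is finite. Translations preserve total mass, so $\theta=0$. A finite translation invariant measure on $\M^o$ is carried by $\{\mu(E)=\infty\}$, since $E$ has no finite invariant measure. Hence $e^{\beta t}K^0(\M^o)=U^0(v_t)=K^0(\M^o)$, and $\beta=0$. But then $U^0(\lambda V_nf)\to\lambda U^0(f)$ for all $\lambda>0$ by Lemma \ref{lem:lin}. So $U^0$ is unbounded, which is a contradiction.

Thus $U_0^\Lambda(\infty)=\infty$ for all $\Lambda\in\A^o$. For a non-zero finite $r$-invariant measure $K$, this gives $\Lambda_0=0$ and $\Gamma(\A^o)=K(\M^o)\in(0,\infty)$. Comparing total masses in $\Gamma\circ T_t^{-1}=e^{rt}\Gamma$, we get $r=0$.
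\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
The mixtures in the statement are stationary by Proposition \ref{prop:U}. Conversely, let $\bP$ be stationary and apply Theorem \ref{thm:qsd} to its restriction to $\M^o$. By the last proof, $\Lambda_0=0$ and $\Gamma(\A^o)\le1$. Put the missing mass at $\Lambda=0$. Then $\Gamma$ is a $(T_t)$-invariant probability measure, so $t\mapsto U_t^\Lambda(f)$ is a finite stationary process under $\Gamma$. If $f\neq0$ and $\Lambda$ charges $\{\rho\neq0\}$, this process tends to infinity as $t\to\infty$ or as $t\to-\infty$. By stationarity this has probability zero, so $\Gamma(\A_0)=1$. Uniqueness follows from Theorem \ref{thm:ent}.

If $\xi$ is centred or symmetric, then $\kappa(\theta)\in(0,\infty]$ for $\theta\ne0$, by (H1) and the strict convexity of the exponential. Statements (1) and (2) now follow from the definition of $\Theta^*$.
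\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:part}]
Let $\bP$ be a law on locally finite point measures, and put $F(g)=\int\prod_{x\in\eta}(1-g(x))\bP(d\eta)$ for $0\le g\le1$. The backward equation of the particle system shows that $\bP$ is stationary if and only if $F(V_tg)=F(g)$ for all such $g$ and all $t$. For a Cox process, $F$ is the Laplace functional of the directing measure. This gives one direction.

Conversely, let $\bP$ be stationary. Since $\|V_tg\|\le v_t\to0$, we have $\int e^{-\eta(V_tg)}\bP(d\eta)\to F(g)$. Also $F(\varepsilon g)\to1$ as $\varepsilon\to0$ for $g\in C_c^+$. So the measures $\bP Q_n$, which are probability measures by the argument of Lemma \ref{lem:ext}, form a tight sequence. Any limit point $\tilde\bP$ has Laplace functional $F$ on $\{g\in C_c^+:g\le1\}$. Thus $\bP$ is the law of the Cox process directed by $\tilde\bP$. Consequently $\int e^{-\mu(V_tg)}\tilde\bP(d\mu)=F(g)$ for $g\le1$. A law on $\M$ is determined by its Laplace functional on such $g$, so $\tilde\bP$ is stationary.
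\end{proof}

\section{Proofs of Propositions \ref{prop:U}--\ref{prop:CD}}\label{sec:struct}

\subsection{Proof of Proposition \ref{prop:U}}
Write $\rho=\rho(\theta)$. We have $m_\theta(\tau_yg)=e^{\theta\cdot y}m_\theta(g)$, and hence $m_\theta P_t=e^{\kappa(\theta)t}m_\theta$. For bounded $g\ge0$ with $m_\theta(g)<\infty$, \eqref{eq:mild} therefore gives
\begin{equation}\label{eq:mass}
e^{-\rho t}m_\theta(V_tg)=m_\theta(g)-\int_0^te^{-\rho s}m_\theta(\psi_0(V_sg))ds.
\end{equation}
So the limit in \eqref{eq:Uth} exists for all such $g$. By Lemma \ref{lem:LK}, it agrees on $C_c^+$ with a cumulant $U^\theta\le m_\theta$. By subadditivity, both the limit and the cumulant are $1$-Lipschitz for the norm of $L^1(m_\theta)$, so they agree on all such $g$. It follows that $U^\theta(V_sf)=e^{\rho s}U^\theta(f)$, and by Lemma \ref{lem:ext} there is no linear part. The translation rule is inherited from $m_\theta$. Moreover,
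\begin{align*}
e^{-\rho n}\int\big(1-e^{-\mu(V_nf)/2}\big)^2K^\theta(d\mu)&=e^{-\rho n}\big(2U^\theta(\tfrac12V_nf)-U^\theta(V_nf)\big)\\
&\le e^{-\rho n}m_\theta(V_nf)-U^\theta(f)\longrightarrow0.
\end{align*}
Since $1-e^{-a}\le2(1-e^{-a/2})$, this proves asymptotic linearity.

For $\theta\in\Theta^*$ we must show that $U^\theta(\varepsilon f)/\varepsilon\to m_\theta(f)$ as $\varepsilon\downarrow0$. For $\theta\notin\Theta^*$ we must show that $U^\theta=0$. There are three cases.

\emph{Case 1: $\theta\ne0$ or $\beta<0$.} By \eqref{eq:index}, $\psi_0(z)\le Cz^{1+\gamma}$ for $z\le\|f\|$. Minkowski's inequality gives
\[
m_\theta\big((P_sf)^{1+\gamma}\big)\le e^{s(1+\gamma)\kappa(\theta/(1+\gamma))}m_\theta(f^{1+\gamma}).
\]
So by \eqref{eq:FK} and \eqref{eq:mass}, for $\varepsilon\le1$,
\[
0\le m_\theta(f)-\frac{U^\theta(\varepsilon f)}\varepsilon\le C\varepsilon^\gamma\int_0^\infty e^{s\left[\gamma\beta+(1+\gamma)\kappa(\theta/(1+\gamma))-\kappa(\theta)\right]}ds.
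\]
If $\theta\ne0$, then $\theta\cdot y$ is not $p_1$-a.s.\ constant by (H1), so $(1+\gamma)\kappa(\theta/(1+\gamma))<\kappa(\theta)$. Hence the exponent is negative and the integral is finite.

\emph{Case 2: $\theta=0$, $\beta=0$ and \eqref{eq:test} holds.} We have $\|P_tf\|\le C_fq(t)$. On $\Z^d$ this is Fourier inversion. On $\R^d$, first dominate $f$ by a multiple of a Fej\'er kernel whose Fourier transform is supported in $B:=[-\pi,\pi]^d$. By \eqref{eq:FK},
\[
|f|\ge\frac{U^0(\varepsilon f)}\varepsilon\ge|f|\exp\Big(-\int_0^\infty k(\varepsilon C_fq(t))dt\Big).
\]
The integral tends to $0$ with $\varepsilon$, by \eqref{eq:test} and dominated convergence.

\emph{Case 3: $\theta=0$, $\beta=0$ and \eqref{eq:test} fails.} Suppose that $U^0(f)=2a>0$ for some $f\in C_c^+$. We will derive \eqref{eq:test}. Let $w(t)$ be the Lebesgue measure of $\{\zeta\in B:t\Psi(\zeta)\le1\}$, which is positive.

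Let $0\le g\le P_tf$ with $|g|\ge a$. Writing $\hat g$ for the Fourier transform, we have
\[
|g|^2-|\hat g(\zeta)|^2=\iint\big(1-\cos\zeta\cdot(x-x')\big)g(x)g(x')dx\,dx'\le|f|^2-|\hat f(\zeta)|^2e^{-2t\Psi(\zeta)}.
\]
Choose $\delta>0$ so that the right side is at most $a^2/2$ whenever $|\zeta|\le\delta$ and $t\Psi(\zeta)\le\delta$. By (H1), $\Psi>0$ on $B\setminus\{0\}$. So for large $t$ and $\zeta\in B$, the second of these conditions implies the first. By Plancherel's formula,
\[
\tfrac12a^2w(t/\delta)\le(2\pi)^d\int g^2dx\le(2\pi)^d\|g\|\,|f|.
\]
Hence there is $c\in(0,1)$ such that, for large $t$, every such $g$ satisfies $\|g\|>cw(t/\delta)$.

In particular, the part of $V_tf$ on the set $\{V_tf\le cw(t/\delta)\}$ has mass less than $a$. Since $|V_tf|\ge2a$, the remaining part has mass at least $a$. Thus, for large $t$,
\[
|\psi_0(V_tf)|\ge a\,k(cw(t/\delta))\ge ac\,k(w(t/\delta)).
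\]
By \eqref{eq:mass} the left side is integrable in $t$, so $\int_0^\infty k(w(t))dt<\infty$.

Finally, $q(t)\le\sum_{i\ge0}e^{-i}w(t/(i+1))$. The function $k$ is subadditive, and \eqref{eq:index} gives $k(e^{-i}z)\le Ce^{-\gamma i}k(z)$ for $z\le(2\pi)^d$. Therefore
\[
\int_0^\infty k(q(t))dt\le C\sum_{i\ge0}(i+1)e^{-\gamma i}\int_0^\infty k(w(t))dt<\infty.
\]
This is \eqref{eq:test}, a contradiction. Hence $U^0=0$. \qed

\subsection{Proof of Proposition \ref{prop:dich}}
Let $\bK$ be the measure on two-sided paths $(X_j)_{j\in\Z}$ given by Lemma \ref{lem:dyn}, with $\mathbf 0$ as the cemetery state. Its total mass is $a$. Put $\mathcal F_j=\sigma(X_i:i\le j)$. By the Markov property, the restriction of $\bK$ to an event of $\bigcap_j\mathcal F_j$ is the path measure of an entrance sequence dominated by $(K_j)$. By extremality it is a multiple of $\bK$, so this tail $\sigma$-field is trivial.

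Fix $j$ and $f\in C_c^+$. The orthogonal projection of $1-e^{-X_j(f)}\in L^2(\bK)$ onto the $\mathcal F_{j-n}$-measurable functions is
\[
Z_n=1-e^{-X_{j-n}(V_nf)}.
\]
These subspaces decrease in $n$, so $Z_n$ converges in $L^2(\bK)$ to a tail measurable function, that is, to a constant. If $a=\infty$, the constant is $0$, and $D_n(j,f)=\bK[Z_n^2]\to0$.

If $a<\infty$, we may assume $a=1$. Put $U_j(g)=-\log\bK[e^{-X_j(g)}]$. Then $L_j=1-e^{-U_j}$ and $U_j\circ V_1=U_{j+1}$. The limit of $Z_n$ is its mean, so
\begin{equation}\label{eq:prob}
X_{j-n}(V_nf)\xrightarrow[n\to\infty]{}U_j(f)\quad\text{in $\bK$-probability}.
\end{equation}
For each integer $i\ge1$, the map $f\mapsto\bK[\exp(-X_{j-n}(V_nf)/i)]$ is the Laplace functional of a law on $\M$, and it converges to $\exp(-U_j(f)/i)$. By Lemma \ref{lem:LK}, the limit is again a Laplace functional. So $X_j$ is infinitely divisible and $U_j$ is a cumulant. It has no linear part by Lemma \ref{lem:ext}, so $(U_j)$ is a non-zero entrance sequence.

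By \eqref{eq:prob}, $U_{j-n}(2V_nf)\to2U_j(f)$. For the sequence $(U_j)$ we have $D_n(j,f)=2U_j(f)-U_{j-n}(2V_nf)$, so it is asymptotically linear. \qed

\subsection{Proof of Proposition \ref{prop:CD}}
\emph{Step 1: a comparison of clusters.} Let $n\ge1$. For a finite measure $\mu$, the law $Q_n(\mu,\cdot)$ is compound Poisson by \eqref{eq:N}. Keeping only the term with one summand, we get
\[
N_{n+1}(x,\cdot)\ge\int N_1(x,d\mu)\,e^{-\mu(v_n)}\int\mu(dz)N_n(z,\cdot).
\]
We differentiate $V_1(v_n+\varepsilon b)$ at $\varepsilon=0$, for bounded $b\geq0$. Since $V_sv_n=v_{n+s}$ is constant in space, this gives
\[
\int N_1(x,d\mu)e^{-\mu(v_n)}\mu(b)=\exp\Big(-\int_0^1\psi'(v_{n+s})ds\Big)P_1b(x)\ge cP_1b(x),
\]
where $c=e^{-\psi'(v_1)}$. Hence $N_{n+1}(x,\cdot)\ge c\int p_1(dy)N_n(x+y,\cdot)$.

Let $\chi\le p_1$ have compact support. We have shown that, for each $x$, the functional $f\mapsto R_nf(x)$ is a cumulant, where $R_nf=V_{n+1}f-c\,\chi\star V_nf$. Consequently $f\mapsto L_{j-n}(R_nf)$ is a cumulant. The functions $R_nf$ and $c\,\chi\star V_nf$ are non-negative and add up to $V_{n+1}f$. So Lemma \ref{lem:lin} gives
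\[
\lim_{n\to\infty}L_{j-n}(R_nf)=L_{j+1}(f)-c\int L_j(\tau_yf)\chi(dy).
\]
By Lemma \ref{lem:LK}, the right side is a cumulant. In other words, the entrance sequence with functionals $c\int L_j(\tau_y\,\cdot)\chi(dy)$ is dominated by $(K_{j+1})_j$. The latter sequence is extreme, so the two are proportional.

\emph{Step 2: translations.} Let $y\in\supp p_1$. Take for $\chi$ the restrictions of $p_1$ to balls shrinking to $y$, and divide by their masses. Since $z\mapsto L_j(\tau_zf)$ is continuous, there is $a(y)>0$ with
\[
L_j(\tau_yf)=a(y)L_{j+1}(f),\qquad j\in\Z,\ f\in C_c^+.
\]
The set of $z\in E$ for which $(L_j\circ\tau_z)_j$ is a positive multiple of $(L_j)_j$ is a closed subgroup. It contains $\supp p_1-\supp p_1$, so it equals $E$ by (H1). The multiple is a continuous homomorphism from $E$ to $(0,\infty)$, and hence equals $e^{\theta\cdot z}$ for some $\theta\in\R^d$. It follows that, for some $r\in\R$,
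\[
L_j(\tau_yg)=e^{\theta\cdot y+rj}L_0(g).
\]
This holds first for $g\in C_c^+$, and then for all Borel $g\ge0$.

\emph{Step 3: $r=\rho(\theta)$.} Fix $f\in C_c^+$ with $L_0(f)>0$, and note that $L_{-n}(V_1V_nf)=e^rL_0(f)$. Let $\chi_R$ be the restriction of $p_1$ to the ball of radius $R$, and let $\chi_R'=p_1-\chi_R$.

By \eqref{eq:FK}, $V_1V_nf\ge e^{\beta-k(v_n)}\chi_R\star V_nf$, and $k(v_n)\to0$. So \eqref{eq:lin} gives $e^r\ge e^\beta\int e^{\theta\cdot y}\chi_R(dy)$. Letting $R\to\infty$, we find that $\theta\in\Theta$ and $r\ge\rho(\theta)$.

In the other direction, \eqref{eq:FK} and \eqref{eq:jensen} give
\[
V_1V_nf\le e^\beta\chi_R\star V_nf+\chi_R'\star V_nf\le e^\beta\chi_R\star V_nf+V_n(\chi'_R\star f).
\]
We apply $L_{-n}$ and use subadditivity and \eqref{eq:lin}. This yields
\[
e^rL_0(f)\le e^{\rho(\theta)}L_0(f)+L_0(\chi'_R\star f).
\]
As $R\to\infty$, the functions $\chi_R'\star f$ decrease to $0$, and they are bounded by $P_1f\le CV_1f$. By Lemma \ref{lem:ext} and dominated convergence, the last term tends to $0$. Hence $r\le\rho(\theta)$. \qed

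\section{Proofs of Propositions \ref{prop:key} and \ref{prop:id}}\label{sec:key}
In this section we write $U=L_0$ and $K=K_0$.

\subsection{Proof of Proposition \ref{prop:key}}
There is nothing to prove unless $\beta=0$ and $\theta=0$. In that case $K$ is translation invariant and $U\circ V_1=U$. Fix $f\in C_c^+$ with $U(f)>0$, and put
\[
g_n=V_nf,\qquad \ell_n=P_1g_n-g_{n+1}=\int_0^1P_{1-s}\psi_0(V_sg_n)ds.
\]
By Proposition \ref{prop:U}, it suffices to show that $U^0(f)=\lim_n|g_n|$ is positive. We write
\[
U'(g)[b]=\int\mu(b)e^{-\mu(g)}K(d\mu)
\]
for the derivative of $U$ at $g$ in the direction $b\ge0$. It is decreasing in $g$, and $U'(g)[g]\le U(g)$. Define
\[
\varepsilon_n=U'(\tfrac12g_{n+1})[\ell_n].
\]
The first lemma says that the total loss caused by the branching is finite.

\begin{lem}\label{lem:loss}
There is $n_0$ such that $\ell_n\le g_{n+1}$ for $n\ge n_0$, and $\sum_{n\ge n_0}\varepsilon_n<\infty$.
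\end{lem}

\begin{proof}
Choose $\lambda\in(\frac14,\frac12)$ with $c:=\frac14-\lambda^{1+\gamma}>0$. Since $\|g_n\|\le v_n\to0$, \eqref{eq:FK} provides $n_0$ such that
\[
\|g_n\|\le z_0\quad\text{and}\quad P_sg_n\le4\lambda V_sg_n,\qquad n\ge n_0,\ 0\le s\le1.
\]
Let $n\ge n_0$. Taking $s=1$ gives $\ell_n\le g_{n+1}$. Also $V_s(\frac14g_n)\le\frac14P_sg_n\le\lambda V_sg_n$. By \eqref{eq:mild} and \eqref{eq:index},
\[
V_1(\tfrac14g_n)\ge\tfrac14P_1g_n-\lambda^{1+\gamma}\ell_n=\tfrac14g_{n+1}+c\,\ell_n.
\]
The right side is at most $\frac12g_{n+1}$. Using $U\circ V_1=U$ and the concavity of $U$, we obtain
\[
U(\tfrac14g_n)-U(\tfrac14g_{n+1})\ge U(\tfrac14g_{n+1}+c\,\ell_n)-U(\tfrac14g_{n+1})\ge c\,\varepsilon_n.
\]
The left side telescopes, so $\sum_{n\ge n_0}\varepsilon_n\le U(f)/c$.
\end{proof}

We now represent $U'(g_n)$ by a density. For $\mu\in\M$ and $x\in E$, define the translate $\mu^x$ by $\mu^x(\tau_xg)=\mu(g)$. The Palm measure of $K$ is
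\[
K^\sharp=\int K(d\mu)\int\mu(dx)f_0(x)\,\delta_{\mu^x},
\]
where $f_0\in C_c^+$ and $|f_0|=1$. Translation invariance and Fubini's theorem give Campbell's formula
\begin{equation}\label{eq:campbell}
\int K(d\mu)\int\mu(dx)F(x,\mu^x)=\int dx\int K^\sharp(d\omega)F(x,\omega),\qquad F\ge0.
\end{equation}
We do not yet know that $K^\sharp$ is finite, and we do not need it to be. Put
\[
h_n(x)=\int e^{-\omega(\tau_xg_n)}K^\sharp(d\omega),\qquad\text{so that}\qquad U'(g_n)[b]=\int b\,h_n\,dx.
\]
For $n\ge n_0$, both $\int g_nh_n\,dx$ and $\int(P_1g_n)h_{n+1}\,dx$ are finite. So $h_n(x)$ and $h_{n+1}(x-y)$ are finite for almost all $(x,y)$ with respect to $g_n(x)dx\,p_1(dy)$.

The second lemma says that the loss controls the oscillation of $h_n$.

\begin{lem}\label{lem:hell}
There is a universal constant $C$ such that, for $n\ge n_0$,
\[
H_n:=\iint g_n(x)\Big(\sqrt{h_{n+1}(x-y)}-\sqrt{h_n(x)}\Big)^2dx\,p_1(dy)\le C\varepsilon_n.
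\]
\end{lem}

\begin{proof}
By the triangle inequality in $L^2(K^\sharp)$,
\[
\Big(\sqrt{h_{n+1}(x-y)}-\sqrt{h_n(x)}\Big)^2\le\int\Big(e^{-\omega(\tau_x\tau_{-y}g_{n+1})/2}-e^{-\omega(\tau_xg_n)/2}\Big)^2K^\sharp(d\omega).
\]
We integrate against $g_n(x)dx\,p_1(dy)$, apply \eqref{eq:campbell}, and then translate $\mu$ by $y$. With $s=\frac12\mu(\tau_yg_n)$ and $t=\frac12\mu(g_{n+1})$, this gives
\[
H_n\le\iint2s\,(e^{-s}-e^{-t})^2K(d\mu)p_1(dy).
\]
By Lemma \ref{lem:ineq}(2), the integrand is at most a constant times
\[
(1-e^{-t})-(1-e^{-s})+e^{-t}(s-t).
\]
Each of these terms is integrable, since $P_1g_n\le2g_{n+1}$. By translation invariance, the integral of this expression equals
\[
U(\tfrac12g_{n+1})-U(\tfrac12g_n)+\tfrac12U'(\tfrac12g_{n+1})[P_1g_n-g_{n+1}].
\]
The last term is $\frac12\varepsilon_n$. By the concavity of $V_1$, we have $U(\frac12g_{n+1})\le U(V_1(\frac12g_n))=U(\frac12g_n)$. The lemma follows.
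\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
For $R>0$ define
\[
\Xi(z)=\frac{Rz}{R+z}\le z\wedge R,\qquad S_n=\int g_n\,\Xi(h_n)\,dx\le R|g_n|.
\]
We will bound $S_n$ from below. Let $n\ge n_0$. Since $g_{n+1}=P_1g_n-\ell_n$ and $\int\ell_nh_{n+1}\,dx\le\varepsilon_n$,
\[
S_{n+1}\ge\iint g_n(x)\,\Xi(h_{n+1}(x-y))\,dx\,p_1(dy)-\varepsilon_n.
\]
We expand $\Xi$ around $h_n(x)$ using Lemma \ref{lem:ineq}(3). With $b=g_n\Xi'(h_n)$, which lies between $0$ and $g_n$, we get
\begin{equation}\label{eq:step}
S_{n+1}\ge S_n+\big(U'(g_{n+1})[P_1b]-U'(g_n)[b]\big)-2H_n-\varepsilon_n.
\end{equation}
The term in parentheses is non-negative. Indeed, $V_1(g_n+\delta b)\le g_{n+1}+\delta P_1b$ by subadditivity and \eqref{eq:FK}. Since $U\circ V_1=U$, it follows that
\[
U(g_n+\delta b)-U(g_n)\le U(g_{n+1}+\delta P_1b)-U(g_{n+1}),
\]
and we divide by $\delta$ and let $\delta\downarrow0$.

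By \eqref{eq:step} and Lemma \ref{lem:hell}, there is a constant $C$, independent of $R$, such that
\[
S_n\ge S_N-C\sum_{i\ge N}\varepsilon_i,\qquad n\ge N\ge n_0.
\]
By asymptotic linearity and Lemma \ref{lem:ineq}(1), $U'(g_N)[g_N]\to U(f)$ as $N\to\infty$. Using Lemma \ref{lem:loss}, we can therefore fix $N$ such that
\[
U'(g_N)[g_N]-C\sum_{i\ge N}\varepsilon_i>\tfrac12U(f).
\]
As $R\to\infty$, $S_N$ increases to $U'(g_N)[g_N]$. So for some $R$ we have $R|g_n|\ge S_n\ge\frac12U(f)$ for all $n\ge N$. Hence $U^0(f)>0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:id}}
Write $\rho=\rho(\theta)$, and let $J=\int\mu\,K(d\mu)$ be the mean measure of $K$. Let $f\in C_c^+$ be non-zero, and let $f_0\in C_c^+$ be even with $|f_0|=1$. We write $f_0\star g$ for $(f_0\,dx)\star g$, so that
\[
f_0\star g=\int g(z)\,\tau_{-z}f_0\,dz.
\]
Since $|V_nf|\le|f|$, the measure $V_nf(z)dz/|f|$ has mass at most one. For $\varepsilon>0$, both inequalities in \eqref{eq:jensen} and then \eqref{eq:char} give
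\begin{align*}
U\big(\varepsilon V_n(f_0\star f)\big)\ge U(\varepsilon f_0\star V_nf)&\ge\int\frac{V_nf(z)}{|f|}\,U\big(\varepsilon|f|\tau_{-z}f_0\big)dz\\
&=m_\theta(V_nf)\,\frac{U(\varepsilon|f|f_0)}{|f|}.
\end{align*}
We multiply by $e^{-\rho n}$ and let $n\to\infty$. By Lemma \ref{lem:lin}, the left side tends to $\varepsilon U(f_0\star f)$. Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$, we obtain
\begin{equation}\label{eq:lower}
U(f_0\star f)\ge U^\theta(f)\,J(f_0).
\end{equation}
Since $\theta\in\Theta^*$, we have $U^\theta(f)>0$, and hence $J(f_0)<\infty$. By \eqref{eq:char}, the measure $e^{\theta\cdot x}J(dx)$ is translation invariant. It is therefore locally finite, and $J=c\,m_\theta$ for some $c<\infty$.

Letting the support of $f_0$ shrink to the origin in \eqref{eq:lower} gives $U(f)\ge cU^\theta(f)$. On the other hand, $U\le J$, so
\[
U(f)=e^{-\rho n}U(V_nf)\le c\,e^{-\rho n}m_\theta(V_nf)\longrightarrow cU^\theta(f).
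\]
Hence $U=cU^\theta$. \qed

\appendix\section{}

\subsection{Laplace functionals}
The following facts can be found in \cite[Chapters 3 and 4]{Ka17}.

\begin{lem}\label{lem:LK}
A law on $\M$ is infinitely divisible if and only if its Laplace functional is $e^{-U}$ for a cumulant $U$. The linear part and the L\'evy measure of a cumulant are determined by its values on $C_c^+$. If Laplace functionals of laws on $\M$ converge on $C_c^+$ to a limit $F$, and $F(\varepsilon f)\to1$ as $\varepsilon\downarrow0$ for each $f\in C_c^+$, then $F$ is the Laplace functional of a law on $\M$. This law is infinitely divisible if the approximating laws are.
\end{lem}

\subsection{Extreme entrance laws}
We use the following theorem of Dynkin \cite{Dy78}, with $S=\M^o$ and $Q$ the restriction of $Q_1$.

\begin{lem}\label{lem:dyn}
Let $Q$ be a sub-Markov kernel on a standard Borel space $S$. Let $(K_j)_{j\in\Z}$ be $\sigma$-finite measures on $S$, not all zero, with $K_jQ=K_{j+1}$.
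\begin{enumerate}
\item Consider the paths $(X_j)_{j\in\Z}$ that lie in $S$ for all sufficiently negative $j$ and stay in a cemetery state after being killed. There is a unique $\sigma$-finite measure $\bK$ on these paths that is Markov with kernel $Q$ and has marginals $K_j$ on $S$.
\item There is a measurable family $(K_j^\omega)_j$ of extreme solutions of $K_jQ=K_{j+1}$, and a probability measure $\lambda$, such that $K_j=\int K_j^\omega\,\lambda(d\omega)$ for all $j$.
\end{enumerate}
\end{lem}

\subsection{Elementary inequalities}

\begin{lem}\label{lem:ineq}
\leavevmode
\begin{enumerate}
\item For each $C>0$ there is $C'$ such that $|1-e^{-b}-be^{-a}|\le C'(1-e^{-a})^2$ whenever $0\le b\le Ca<\infty$.
\item There is $C$ such that $s(e^{-s}-e^{-t})^2\le C\big(e^{-s}-e^{-t}+e^{-t}(s-t)\big)$ for all $s,t\ge0$.
\item For $R>0$ and $a,b\ge0$, the function $\Xi(z)=Rz/(R+z)$ satisfies
\[
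\Xi(b)\ge\Xi(a)+\Xi'(a)(b-a)-2\big(\sqrt b-\sqrt a\big)^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The left side is $O(a^2)$ for $a\le1$, and is bounded for $a\ge1$.

(2) Put $u=|s-t|$, and let $I$ be the expression in parentheses on the right. Below, $c>0$ is a universal constant. If $s\ge t$, then $I=e^{-t}(e^{-u}-1+u)\ge ce^{-t}(u\wedge u^2)$, while the left side is at most $(t+u)e^{-2t}(1\wedge u^2)\le2e^{-t}(u\wedge u^2)$. If $s<t$, then $I=e^{-s}(1-(1+u)e^{-u})\ge ce^{-s}(1\wedge u^2)$, while the left side is at most $se^{-2s}(1\wedge u^2)\le e^{-s}(1\wedge u^2)$.

(3) A direct computation gives
\[
\Xi(a)+\Xi'(a)(b-a)-\Xi(b)=\frac{R^2(b-a)^2}{(R+a)^2(R+b)}.
\]
Now use $(b-a)^2\le2(a+b)(\sqrt b-\sqrt a)^2$ and $(R+a)^2(R+b)\ge R^2(a+b)$.
\end{proof}

\end{document}
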